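# Self-correcting deterministic replica-exchange method with asymptotic variance below the infinite-swapping limit

Claude

*Autonomous unpublished manuscript*

## Abstract

We construct a replica-exchange rule that uses no random numbers and has the smallest possible asymptotic variance. Neighboring temperatures record the disagreement between their reweighted averages of chosen features, and exchanges are made to reduce it. For reversible, uniformly ergodic single-replica dynamics with bounded energy, time averages converge to the Boltzmann averages from every initial state. With a complete set of features, their asymptotic variance equals the Cramér–Rao bound for an unknown density of states. It never exceeds that of infinite swapping, with or without histogram reweighting, and it can be smaller by an arbitrarily large factor. Only $O(t^{1/2+\varepsilon})$ exchange rounds are needed in $t$ steps, and the exponent $1/2$ cannot be lowered. We also show that the earlier deterministic replica-exchange method (DETREM) can be biased. All results are analytic.

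## Introduction

The replica-exchange method (REM) [1] is a standard tool for Monte Carlo (MC) and molecular dynamics simulations of systems with rugged energy landscapes. Its exchange step normally consumes pseudo random numbers. Building on chaotic Boltzmann machines [2], Urano and Okamoto [3] replaced this step by a differential equation. Their method, DETREM, agreed with REM for the two-dimensional Ising model and showed a faster decay of correlations. Both findings were numerical.

Other ways to remove randomness from MC decisions are known. Murray and Elliott, and Neal [4], gave deterministic updates of the acceptance variable that leave the target distribution invariant. Invariance alone guarantees neither convergence nor a gain. Rotor walks and herded Gibbs sampling [5] converge quickly on finite spaces, but they replace the single-replica dynamics and keep a table over configurations. Self-repellent samplers [6] lower the variance by feedback from the history, again by changing the single-replica dynamics.

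The random exchange step has also been improved. Examples are even–odd exchange [7], replica permutation [8], and Gibbs sampling of permutations [9]. Roberts and Rosenthal [10] found that optimally tuned even–odd exchange gains 42% in a diffusion limit. Dupuis *et al.* [11] showed that the large-deviation rate of REM increases with the exchange frequency. The limit, called infinite swapping, is therefore the usual theoretical benchmark.

In the analysis of the data, the weighted histogram analysis method (WHAM) and its binless form [12] are efficient for independent samples when the density of states is regarded as unknown [13]. Transition-based estimators [14] take time correlations into account.

We here show that a deterministic exchange step, with the single-replica dynamics left unchanged, can improve on infinite swapping. We call it the self-correcting replica-exchange method (SCREM). Its unweighted time averages attain the information bound of the problem. The bound itself is an adaptation of the efficiency theory for reversible chains [15]. The new result is that a deterministic exchange rule attains it, for all observables at once and with almost the fewest possible exchanges.

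The next section defines the methods. The section after it proves the two main theorems and compares SCREM with infinite swapping and DETREM. Conclusions follow, and the Appendix treats dynamics that are not ergodic by themselves.

## Methods

We begin with conventional REM. Let $\Omega$ be the configuration space, $\nu$ a reference measure, and $E$ the energy. For inverse temperatures $\beta_1>\dots>\beta_M$, with $M\ge2$, put

$$\pi_m(dx)\propto e^{-\beta_mE(x)}\nu(dx),\qquad \pi=\pi_1\otimes\dots\otimes\pi_M .$$

The state is $X=(x_1,\dots,x_M)$, where $x_m$ is the configuration at temperature $m$. Two steps alternate.

1. The configurations evolve independently, $x_m$ by an MC kernel $K_m$ that preserves $\pi_m$.
2. An exchange rule permutes the configurations among the temperatures.

REM exchanges $x_m$ and $x_{m+1}$ with probability $\min(1,e^{-\Delta_m})$, where

$$\Delta_m=(\beta_{m+1}-\beta_m)\,[E(x_m)-E(x_{m+1})].$$

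The heat-bath version uses $\omega_m=1/(1+e^{\Delta_m})$. Infinite swapping draws one of the $M!$ permutations according to its Boltzmann weight after every MC step. It also averages the observable over these permutations.

DETREM [3], with its unit time step, adds $\sigma_m\omega_m$ to a scalar $y_m$ after each MC step, where $\sigma_m=\pm1$. When $\sigma_my_m\ge1$, it exchanges the pair, subtracts $\sigma_m$ from $y_m$, and reverses $\sigma_m$.

Let $X_s$ and $X'_s$ be the states just before and just after MC step $s$. Thus $X_{s+1}$ is a permutation of $X'_s$. We form time sums and averages by the trapezoidal rule:

$$S_I(F)=\sum_{s\in I}\tfrac12\,[F(X_s)+F(X'_s)],\qquad \bar F_t=\frac1tS_{[0,t)}(F). \tag{1}$$

This convention matters at exchanges and is part of the method.

We now define SCREM. Choose an integer $p\ge2$ and a bounded measurable *feature map* $\psi$ from $\Omega$ to a separable Hilbert space $\mathcal H$. For example, $\psi$ may list finitely many order parameters. Each neighboring pair has an internal state $y_m\in\mathcal H$, initially zero, and we write $y=(y_1,\dots,y_{M-1})$. Put

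$$w_m(x)=e^{(\beta_m-\beta_{m+1})E(x)/2},\qquad\text{so that}\quad e^{-\Delta_m/2}=\frac{w_m(x_m)}{w_m(x_{m+1})}.$$

The simulation is divided into blocks $b=1,2,\dots$. Block $b$ consists of $2n_b$ runs of $n_b=b^p$ MC steps, so its length is $\ell_b=2n_b^2$. Let $\gamma_b=b^{-7/8}$. Each block proceeds as follows.

(i) Set $\tilde\gamma_b=\gamma_b$ if $\|y\|\le b^{p+3/4}$, and $\tilde\gamma_b=0$ otherwise.

(ii) For $j=1,\dots,n_b$, test the pairs with odd $m$ after run $2j-1$, and those with even $m$ after run $2j$. Exchange a tested pair exactly when

$$z_m:=\tilde\gamma_b\,e^{-\Delta_m/2}\,\langle y_m,\psi(x_m)-\psi(x_{m+1})\rangle\ \ge\ j. \tag{2}$$

(iii) At the end of the block, update

$$y_m\leftarrow y_m+\ell_b\big([w_m\psi]_m\,[1/w_m]_{m+1}-[w_m]_m\,[\psi/w_m]_{m+1}\big), \tag{3}$$

where $[\,\cdot\,]_m$ is the trapezoidal average over the block at temperature $m$.

The increment in Eq. (3) is proportional to the difference between two reweighted estimates of the mean of $\psi$ at $(\beta_m+\beta_{m+1})/2$. This intermediate ensemble is the geometric bridge of Ref. [16]. Equation (2) moves configurations away from the temperature at which their features have been over-represented. The rule needs no free energies and no knowledge of $\nu$ or $K_m$.

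We call $\psi$ *complete* if the functions $\langle\theta,\psi\rangle+\text{const}$, with $\theta\in\mathcal H$, are dense in $L^2(\nu)$. One example is $\psi=(2^{-k}1_{A_k})_{k\ge1}$ for a countable generating algebra $\{A_k\}$. For Ising spins, another is the map with $\langle\psi(\mathbf s),\psi(\mathbf s')\rangle=\prod_i(1+\kappa s_is_i')$, where $\kappa>0$.

With $k$ features the method stores $O(Mk)$ numbers. Otherwise $y_m$ can be stored as a weighted list of visited configurations.

### Conditions and notation

We assume that $\Omega$ is a standard Borel space, $\nu$ is finite, and $E$ is bounded. Each $K_m$ satisfies detailed balance and is uniformly ergodic. The latter means that $K_m^n(x,\cdot)\to\pi_m$ in total variation exponentially fast, uniformly in $x$. Every finite spin system with random-site heat-bath updates meets these conditions.

An *observable* is a bounded function $f(X)=\sum_mf_m(x_m)$. A physical quantity at one temperature is a special case. By subtracting constants we take $\pi_m(f_m)=0$. Such functions lie in $\mathcal L=\bigoplus_mL^2_0(\pi_m)$, with inner product $(f,g)=\sum_m\pi_m(f_mg_m)$.

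The operators $I\pm K_m$ have bounded inverses on centered bounded functions. By symmetry and interpolation, the same holds on $L_0^2(\pi_m)$. Define the positive operator $C$ and its norm by

$$(Cf)_m=(I+K_m)(I-K_m)^{-1}f_m,\qquad \|f\|_C^2=(f,Cf).$$

Then $V_0(f)=\|f\|_C^2$ is the asymptotic variance without exchanges.

We identify $h\in L^2(\nu)$ with the function $\sum_m[h(x_m)-\pi_m(h)]$, which no exchange changes. These functions form a closed subspace $\mathcal S\subset\mathcal L$. The central quantity is

$$V_*(f)=\sup_{0\ne h\in\mathcal S}\frac{(f,h)^2}{(h,C^{-1}h)}=\min_{u\in\mathcal S^\perp}\|f-u\|_C^2 . \tag{4}$$

Both expressions equal the squared $C$-norm of the $C$-orthogonal projection of $f$ onto $C^{-1}\mathcal S$.

Put $a_m=\pi_m(w_m)$ and $a'_m=\pi_{m+1}(1/w_m)$. The intermediate ensemble is

$$\rho_m=\frac{w_m\pi_m}{a_m}=\frac{\pi_{m+1}}{a'_mw_m}.$$

With $\psi_m=\psi-\rho_m(\psi)$ and $\theta\in\mathcal H^{M-1}$, define

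$$\Phi_m(X)=a'_m\,(w_m\psi_m)(x_m)-a_m\,(\psi_m/w_m)(x_{m+1}),\qquad B\theta=\sum_m\langle\theta_m,\Phi_m\rangle .$$

Finally, let

$$V_\psi(f)=\inf_\theta\|f-B\theta\|_C^2 .$$

These quantities enter only the analysis.

## Results

We first establish the convergence and the variance of SCREM.

**Theorem 1.** *For every initial state and every centered observable $f$, SCREM has the following properties.*

*(a) Step 2 is entered $O(t^{1/2+1/(4p+2)})$ times in $t$ MC steps, and $\bar f_t\to0$ almost surely.*

*(b) $t\,\mathbb E\bar f_t^{\,2}\to V_\psi(f)$, and $\sqrt t\,\bar f_t$ converges in law to $\mathcal N(0,V_\psi(f))$.*

*(c) $V_*\le V_\psi\le V_0$. If $\psi$ is complete, then $V_\psi=V_*$. The variance obtained with the first $k$ coordinates of a complete $\psi$ decreases to $V_*$ as $k$ grows.*

*Proof.* We write $|f|=\max_m\sup\|f_m\|$, and $\|\cdot\|_q$ for the $L^q$ norm of a random variable. Constants in $\lesssim$ do not depend on the block or the initial state. Parts 2 and 3 also apply to Hilbert-space-valued $f$.

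*1. The range of $B$.* For $g\in\mathcal L$, the definitions give

$$(B\theta,g)=\sum_ma_ma'_m\,\mathrm{Cov}_{\rho_m}\big(\langle\theta_m,\psi\rangle,\ g_m-g_{m+1}\big). \tag{5}$$

This vanishes for $g\in\mathcal S$, so the range of $B$ lies in $\mathcal S^\perp$. If $\psi$ is complete, it vanishes for all $\theta$ only when every $g_m-g_{m+1}$ is constant, that is, when $g\in\mathcal S$. The range is then dense in $\mathcal S^\perp$. Truncations of $\psi$ give increasing subspaces whose union is dense in the range. Equation (4) now proves (c).

*2. A decomposition valid for every exchange rule.* Let $k_m=(I-K_m)^{-1}f_m$ and $g=Cf/2$. Then $g_m=k_m-f_m/2=K_mk_m+f_m/2$, and hence

$$\tfrac12[f_m(x)+f_m(x')]=[k_m(x')-K_mk_m(x)]+g_m(x)-g_m(x').$$

Summing over $m$ and over $I=[s_0,s_1)$ gives

$$S_I(f)=\sum_{s\in I}d_s(f)+g(X_{s_0})-g(X_{s_1})+\sum_{s\in I}[g(X_{s+1})-g(X'_s)], \tag{6}$$

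where

$$d_s(f)=\sum_m[k_m(x'_{m,s})-K_mk_m(x_{m,s})].$$

The $d_s(f)$ are martingale differences of size $\lesssim|f|$. Only exchanges contribute to the last sum in Eq. (6).

For real $f$, the conditional variance of $d_s(f)$ is $v_f(X_s)$, where

$$v_f(X)=\sum_m[K_m(k_m^2)-(K_mk_m)^2](x_m),\qquad \pi(v_f)=\|f\|_C^2. \tag{7}$$

The first $N$ blocks contain $t_N\asymp N^{2p+1}$ MC steps and $O(N^{p+1})$ exchange rounds. Equation (6) and the strong law for bounded martingale differences prove (a).

A sum of $\ell$ martingale differences bounded by one in a Hilbert space has $L^q$ norm $O(\sqrt\ell)$ for each finite $q$ [17]. Therefore, for any interval $I$ within block $b$,

$$\|S_I(f)\|_q\lesssim n_b|f|. \tag{8}$$

*3. The effect of the exchanges in one block.* Let $y^b$ be the value of $y$ during block $b$. Let $S_b$ be the sum (1) over this block, and $D_b$ the corresponding sum of the $d_s$. Step (i) gives $|z_m|\lesssim b^{p-1/8}$. So there is a constant $b_0$ such that, for $b\ge b_0$, we have $z_m\le n_b$ and

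$$\sum_{j=1}^{n_b}1\{z_m\ge j\}=\lfloor (z_m)_+\rfloor .$$

Write $x=x_m$, $x'=x_{m+1}$, $\varphi=\langle y^b_m,\psi\rangle$, and $G=g_m-g_{m+1}$. An exchange of pair $m$ changes $g$ by $G(x')-G(x)$.

Subtract from the change in each round its conditional mean at the start of the preceding run. The resulting $2n_b$ martingale differences have a sum of $L^q$ norm $\lesssim\sqrt{n_b}\,|f|$. By uniform ergodicity, each conditional mean differs from the $\pi$-mean by $|f|$ times a quantity exponentially small in $n_b$.

Sum the $\pi$-means over $j$ and drop the floor, at a cost $O(|f|)$. Pair $m$ then contributes

$$\begin{aligned}\mathbb E_\pi\big[(z_m)_+\,(G(x')-G(x))\big]&=-\tilde\gamma_ba_ma'_m\,\mathbb E_{\rho_m\otimes\rho_m}\big[(\varphi(x)-\varphi(x'))_+\,(G(x)-G(x'))\big]\\&=-\tilde\gamma_ba_ma'_m\,\mathrm{Cov}_{\rho_m}(\varphi,G).\end{aligned}$$

The first line uses $e^{-\Delta_m/2}\,\pi_m\otimes\pi_{m+1}=a_ma'_m\,\rho_m\otimes\rho_m$. The second uses the symmetry $x\leftrightarrow x'$. By Eqs. (5) and (6),

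$$S_b(f)=D_b(f)-\frac{\tilde\gamma_b}2(By^b,Cf)+r_b(f),\qquad\|r_b(f)\|_q\lesssim b^{p/2}|f|. \tag{9}$$

*4. Stability of the internal states.* Equation (3) is unchanged when $\psi$ is replaced by $\psi_m$. Expanding it gives

$$y^{b+1}-y^b=S_b(\Phi)+R_b, \tag{10}$$

where

$$R_{b,m}=\ell_b\big\{[w_m\psi_m]_m([1/w_m]_{m+1}-a'_m)-([w_m]_m-a_m)[\psi_m/w_m]_{m+1}\big\}.$$

Each of the four factors is a centered block average, of order $n_b/\ell_b$ in every $L^q$ by Eq. (8). Thus $\|R_b\|_q\lesssim1$.

Apply Eq. (9) to $\Phi$. With the nonnegative operator $A=B^*CB/2$, we obtain

$$y^{b+1}=(I-\tilde\gamma_bA)y^b+D_b(\Phi)+r_b(\Phi)+R_b .$$

Increase $b_0$ so that $\gamma_{b_0}\|A\|\le1$. Then $I-\tilde\gamma_bA$ is a contraction determined by the past.

For vectors $\xi$ and $D$,

$$\|\xi+D\|^4\le\|\xi\|^4+4\|\xi\|^2\langle\xi,D\rangle+8\|\xi\|^2\|D\|^2+3\|D\|^4 .$$

If $\mathbb E[D\mid\xi]=0$, this yields $\|\xi+D\|_4^2\le\|\xi\|_4^2+4\|D\|_4^2$. So, for a constant $c$,

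$$\|y^{b+1}\|_4\le\big(\|y^b\|_4^2+c\,b^{2p}\big)^{1/2}+c\,b^{p/2}.$$

Since $y^{b_0}$ is bounded, induction gives

$$\|y^b\|_4\lesssim\Big(\sum_{j\le b}j^{2p}\Big)^{1/2}+\sum_{j\le b}j^{p/2}\lesssim b^{p+1/2}.$$

By step (i), $(\gamma_b-\tilde\gamma_b)\|y^b\|\le\gamma_b\|y^b\|^2/b^{p+3/4}$. The $L^2$ norm of this quantity is $\lesssim b^{p-5/8}$. Since $p\ge2$, Eq. (9) becomes

$$S_b(f)=D_b(f)-\frac{\gamma_b}2(By^b,Cf)+e_b(f),\qquad\|e_b(f)\|_2\lesssim b^{p-5/8}|f|. \tag{11}$$

*5. Elimination of the internal states.* Fix a real $f$ and a last block $N$. Starting from $\theta^{N+1}=0$, define nonrandom sequences backward in $b$ by

$$f^b=f-B\theta^{b+1},\qquad\theta^b=\theta^{b+1}+\frac{\gamma_b}2B^*Cf^b .$$

This is Landweber's iteration [18] for the least-squares problem that defines $V_\psi$. It satisfies $f^{b-1}=(I-\gamma_b\Lambda)f^b$, where $\Lambda=BB^*C/2$. In the $C$ inner product, $\Lambda$ is self-adjoint and nonnegative, with norm $\|A\|$. Hence

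$$\|f^{b-1}\|_C^2\le\|f^b\|_C^2-\frac{\gamma_b}2\|B^*Cf^b\|^2 .$$

Summation and the Cauchy–Schwarz inequality give $\|\theta^b\|^2\le\frac12\|f\|_C^2\sum_{j\le N}\gamma_j$. Thus $\|\theta^b\|$ and $|f^b|$ are $O(N^{1/16})$.

Write $S_b(f)=S_b(f^b)+\langle\theta^{b+1},S_b(\Phi)\rangle$. Equations (10) and (11) then give

$$S_b(f)=D_b(f^b)+\langle\theta^{b+1},y^{b+1}\rangle-\langle\theta^b,y^b\rangle+e_b(f^b)-\langle\theta^{b+1},R_b\rangle .$$

The terms containing $y$ telescope. For $t_N\le t<t_{N+1}$, Eq. (8) bounds the unfinished block, and we find

$$t\bar f_t=\sum_{b=b_0}^ND_b(f^b)+O_{L^2}(N^{p+7/16}). \tag{12}$$

The error is $o(\sqrt t)$ because $\sqrt t\asymp N^{p+1/2}$.

*6. The limit.* The martingale in Eq. (12) has increments $O(N^{1/16})=o(\sqrt t)$. Apply Eq. (8) to the centered version of $v_{f^b}$, which is bounded by $O(N^{1/8})$. Its sum over the $X_s$ of block $b$ differs from its trapezoidal sum by $O(n_bN^{1/8})$. The total conditional variance is therefore

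$$\sum_{b=b_0}^N\ell_b\|f^b\|_C^2+O_{L^2}(N^{p+9/8}),$$

and the error is $o(t)$.

Let $\mu$ be the spectral measure of $f$ for $\Lambda$. The kernel of $\Lambda$ is the $C$-orthogonal complement of the range of $B$, so $\mu(\{0\})=V_\psi(f)$. Consequently,

$$V_\psi(f)\le\|f^b\|_C^2\le\int\exp\Big(-2\lambda\sum_{j=b+1}^N\gamma_j\Big)\,\mu(d\lambda).$$

For fixed $\delta>0$, the right side tends to $V_\psi(f)$ uniformly in $b\le(1-\delta)N$. The remaining blocks make up a fraction $O(\delta)$ of the time and satisfy $\|f^b\|_C\le\|f\|_C$. So the conditional variance divided by $t$ tends to $V_\psi(f)$ in $L^2$. This proves the mean-square statement. The martingale central limit theorem [19] completes (b). ∎

We turn to optimality. An exchange rule may use the energy function, the whole history, and random numbers of its own. The same rule must serve for all $\nu$ and $K_m$. We call it *balanced* if, for all such systems, $X_0\sim\pi$ implies $X_s\sim\pi$ at all times. REM, infinite swapping, and the rules of Refs. [7–9] are balanced. So are those of Ref. [4] with uniform initial internal variables.

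For a bounded function $h$ on $\Omega$ and small $\epsilon$, put $\chi_m=(I+K_m)^{-1}h$ and

$$\nu^\epsilon=(1+\epsilon h)\nu,\qquad K_m^\epsilon(x,dx')=K_m(x,dx')\,\frac{1+\epsilon\chi_m(x)+\epsilon\chi_m(x')}{1+\epsilon h(x)}. \tag{13}$$

These kernels are normalized, uniformly ergodic, and reversible for the perturbed Boltzmann distributions $\pi_m^\epsilon$. As usual, an estimator $\hat f_t$ is *regular* if $\sqrt t\,(\hat f_t-\pi^\epsilon(f))$ has the same limit law under all these perturbations with $\epsilon=u/\sqrt t$ and $u$ fixed.

**Theorem 2.** *Let $f$ be a centered observable.*

*(a) Let $F$ be a bounded function of $X$ with $\mathrm{Cov}_\pi(F,h)=(f,h)$ for all $h\in\mathcal S$. Every balanced rule started from $\pi$ satisfies $\liminf_t t\,\mathrm{Var}\,\bar F_t\ge V_*(f)$.*

*(b) Take any rule under which the averages of observables over the $X_s$ converge in probability to their Boltzmann values. The limit law of every regular estimator of $\pi(f)$ has variance at least $V_*(f)$. The SCREM average is regular.*

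*(c) If a rule makes $o(\sqrt t)$ exchanges in probability, then $\sqrt t\,\bar f_t$ converges in law to $\mathcal N(0,V_0(f))$. For a nonconstant quantity at a single temperature, $V_0(f)>V_*(f)$.*

Part (a) covers $F=f$. It also covers the infinite-swapping estimator, which is the conditional mean of $f$ given the unordered configurations.

It covers the linearization of WHAM as well. WHAM depends only on the pooled histogram, so its linearization lies in $\mathcal S$. It returns the exact value at $\pi^\epsilon$, and differentiation in $\epsilon$ gives the covariance condition. Its linearization is thus the orthogonal projection of $f$ onto $\mathcal S$.

*Proof.* Step 2 contributes no factor to the likelihood ratio between the perturbed and unperturbed simulations. Since $\chi_m+K_m\chi_m=h$, the score of MC step $s$ at $\epsilon=0$ is

$$\sum_m[\chi_m(x'_{m,s})-K_m\chi_m(x_{m,s})]=d_s(C^{-1}h).$$

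(a) Start the perturbed simulation from $\pi^\epsilon$. By Eq. (7), the total score has variance $(h,h)+t\,(h,C^{-1}h)$. Balance gives $\mathbb E^\epsilon\bar F_t=\pi^\epsilon(F)$, whose derivative at zero is $(f,h)$. This derivative is also the covariance of $\bar F_t$ with the score. Hence

$$\mathrm{Var}\,\bar F_t\ge\frac{(f,h)^2}{(h,h)+t\,(h,C^{-1}h)}.$$

Bounded $h$ are dense in $\mathcal S$, and the claim follows.

(b) Fix the initial state and put $\epsilon=u/\sqrt t$. Each factor of the likelihood ratio is one plus a martingale difference of size $O(t^{-1/2})$. Expanding the logarithm and using Eq. (7) gives

$$\frac u{\sqrt t}\sum_{s<t}d_s(C^{-1}h)-\frac{u^2}2(h,C^{-1}h)+o_P(1).$$

The sum is asymptotically normal. The model is therefore locally asymptotically normal, with information $(h,C^{-1}h)$. By Hájek's convolution theorem [20], the limit law of a regular estimator is $\mathcal N\big(0,(f,h)^2/(h,C^{-1}h)\big)$ convolved with another law. Taking the supremum over $h$ gives the bound.

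For SCREM, the martingale in Eq. (12) and the score are jointly asymptotically normal, by the argument of Part 6. Their covariance per step is $(f^b,h)=(f,h)$, since $B\theta\perp\mathcal S$. By Le Cam's third lemma [20], the perturbation shifts the limit of $\sqrt t\,\bar f_t$ by $u(f,h)$. This equals the limit of $\sqrt t\,\pi^\epsilon(f)$, which proves regularity.

(c) The exchange term in Eq. (6) is $o_P(\sqrt t)$. The same equation, applied to the centered version of $v_f$, shows that the conditional variance per step tends to $V_0(f)$. The central limit theorem follows. By Eq. (4), $V_0(f)=V_*(f)$ requires $Cf\in\mathcal S$. If one component of $f$ vanishes, this forces $f=0$. ∎

**Comparison with infinite swapping.** The gain can be arbitrarily large even for $M=2$. Take $\Omega=\{0,1\}$ and $E(x)=x$. Choose the degeneracies and temperatures so that $\pi_1(1)=\alpha$ and $\pi_2(1)=1-\alpha$, with $0<\alpha<1/2$. Let $K_2$ resample from $\pi_2$. Let $K_1$ resample from $\pi_1$ with probability $\eta$ and otherwise stay.

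For $f=x_1-\alpha$ and $v=\alpha(1-\alpha)$, Eq. (4) gives

$$V_*=v(1-\eta/2)<\alpha .$$

SCREM attains this value with the single feature $\psi(x)=x$.

Under infinite swapping, $n=x_1+x_2$ is a Markov chain with stationary probability $P(2)=v$. At $\eta=0$ it is an irreducible birth–death chain. For such a chain, a centered function $\phi(n)$ has asymptotic variance

$$2\sum_i\frac{\big(\sum_{n>i}P(n)\phi(n)\big)^2}{Q_i}-\mathrm{Var}\,\phi ,$$

where $Q_i$ is the stationary flow from $i+1$ to $i$. Here $Q_1=v\alpha$.

The infinite-swapping estimator has $\phi(2)=1-\alpha$, and linearized WHAM has $\phi=(n-1)/2$. In both cases $\phi(2)\ge1/2$ and $\mathrm{Var}\,\phi\le v$. Both asymptotic variances are therefore at least $v/(2\alpha)-v\ge(1-3\alpha)/2$. They are continuous at $\eta=0$. For small $\alpha$ and sufficiently small $\eta>0$, they exceed the SCREM variance by a factor of at least $1/(3\alpha)$.

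**Comparison with DETREM.** We use the same two-level system and kernels, now with $e^{\beta_1-\beta_2}=5$ and a small $\pi_2(1)=\delta$. The Boltzmann probability is $\pi_1(1)=\delta/5+O(\delta^2)$.

First let $\eta=0$. Put $u=6\sigma_1y_1$, with $y_1=0$ initially. Each step adds 3 to $u$ if $x_1=x_2$, adds 1 if $(x_1,x_2)=(0,1)$, and adds 5 if $(x_1,x_2)=(1,0)$. When $u\ge6$, the pair is exchanged and $u$ becomes $6-u$.

Call a step in which $K_2$ produces $x_2=1$ an event. Between events, after a bounded transient, $x_1=0$ and $u$ runs through one of two cycles:

$$\mathrm A:\ 0\to3\to0,\qquad\qquad\mathrm B:\ -1\to2\to5\to-2\to1\to4\to-1 .$$

The waiting time is geometric, so the position in the cycle at the next event is uniform up to $O(\delta)$. An event falls within a transient with probability $O(\delta)$.

An event always takes A to B. It takes B to A only from $u=-1$ or $u=2$, that is, with probability $1/3+O(\delta)$. Hence a fraction $3/4+O(\delta)$ of the events occur in B.

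Only an event at $u=5$ gives $x_1=1$. Then $u$ passes through $0,5,-4,-1$, and $x_1=1$ lasts two steps. The long-run frequency of $x_1=1$ is therefore

$$\delta\cdot\frac34\cdot\frac16\cdot2+O(\delta^2)=\frac\delta4+O(\delta^2).$$

The finite chain $(x_1,u)$ has a single recurrent class at $\eta=0$, so its stationary law is continuous in $\eta$. Thus DETREM can overestimate a Boltzmann probability by about 25%, even when both MC kernels are reversible and ergodic.

## Conclusions

We have given a replica-exchange rule without random numbers whose averages converge to the Boltzmann values from every initial state. With complete features its asymptotic variance is $V_*$. No balanced exchange rule improves on this value, even with WHAM, and neither does any regular estimator. The number of exchanges is optimal up to an arbitrarily small power of the run length. The proofs also cover Hamiltonian replica exchange with bounded reduced potentials $U_m$, on taking $w_m=e^{(U_m-U_{m+1})/2}$.

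These statements have limits. They are asymptotic, and the proof of Theorem 1 needs runs longer than the slowest single-replica relaxation time. We claim no gain in round-trip time or in short simulations. Complete features have a cost that grows with the run length, while a few poorly chosen features may give a larger variance than REM. Optimality refers to a fixed Step 1 and an unknown density of states. Numerical tests, and finite-time bounds that are uniform in the barrier heights, remain to be done.

## Appendix: A related method for general dynamics

When Step 1 is irreversible, nonergodic, or deterministic, a simpler rule still removes the bias of DETREM. It applies the greedy step of kernel herding [21] to the exchange decisions. We make no optimality claim for it.

Let $\Omega$ be a compact metric space and $E$ continuous. Let each $K_m$ preserve $\pi_m$ and map continuous functions to continuous functions. Choose a continuous map $\Psi:\Omega^M\to\mathcal H$ such that the functions $\langle\theta,\Psi\rangle$ are uniformly dense in the continuous functions.

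After each MC step, treat $m=1,\dots,M-1$ in order. Choose $a\in\{0,1\}$ to minimize the norm of

$$y_m+(\omega_m-a)\Psi(X),$$

with $a=0$ in a tie. Replace $y_m$, which is initially zero, by this vector. Exchange the pair if $a=1$.

**Theorem 3.** *Suppose that $\pi$ is the only stationary law of heat-bath REM with the same order of trials. Then, under the rule above and from every initial state, the time averages of continuous functions of $X_s$ converge almost surely to their $\pi$-means.*

*Proof.* Average the two candidate squared norms with weight $\omega_m$ for $a=1$ and $1-\omega_m$ for $a=0$. The result is $\|y_m\|^2+\omega_m(1-\omega_m)\|\Psi\|^2$. The chosen squared norm is no larger, so $\|y_m\|=O(\sqrt t)$. By density, for every continuous $\phi$,

$$\sum(a-\omega_m)\phi(X)=o(t), \tag{14}$$

where the sum runs over the first $t$ trials of pair $m$.

Let $J_m$ be the heat-bath exchange kernel, $K=\bigotimes_mK_m$, and $P=KJ_1\cdots J_{M-1}$. For continuous $g$, put $g^{(m)}=J_{m+1}\cdots J_{M-1}g$. Let $Z_m$ be the state just before trial $m$, and $\tau_m$ the exchange of pair $m$. Telescoping gives

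$$g(X_{s+1})-Pg(X_s)=\big[g^{(0)}(X'_s)-Kg^{(0)}(X_s)\big]+\sum_m(a-\omega_m)\big[g^{(m)}(\tau_mZ_m)-g^{(m)}(Z_m)\big].$$

The first bracket is a bounded martingale difference. The other terms sum to $o(t)$ by Eq. (14). Apply this to a countable dense set of $g$. Almost surely, every weak limit point of the empirical law of $X_s$ is then stationary for $P$, and hence equals $\pi$. Compactness gives convergence. ∎

## References

1. K. Hukushima and K. Nemoto, J. Phys. Soc. Jpn. **65**, 1604 (1996); Y. Sugita and Y. Okamoto, Chem. Phys. Lett. **314**, 141 (1999).
2. H. Suzuki, J. Imura, Y. Horio, and K. Aihara, Sci. Rep. **3**, 1610 (2013).
3. R. Urano and Y. Okamoto, arXiv:1412.6959.
4. I. Murray and L. T. Elliott, arXiv:1204.3187; R. M. Neal, arXiv:2001.11950.
5. A. E. Holroyd and J. Propp, Contemp. Math. **520**, 105 (2010); Y. Chen *et al.*, "Herded Gibbs sampling," J. Mach. Learn. Res. **17** (2016).
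6. V. Doshi, J. Hu, and D. Y. Eun, Proc. ICML (2023); J. Hu *et al.*, arXiv:2604.22948.
7. T. Okabe, M. Kawata, Y. Okamoto, and M. Mikami, Chem. Phys. Lett. **335**, 435 (2001); S. Syed, A. Bouchard-Côté, G. Deligiannidis, and A. Doucet, J. R. Stat. Soc. B **84**, 321 (2022).
8. S. G. Itoh and H. Okumura, J. Chem. Theory Comput. **9**, 570 (2013).
9. J. D. Chodera and M. R. Shirts, J. Chem. Phys. **135**, 194110 (2011).
10. G. O. Roberts and J. S. Rosenthal, arXiv:2501.16506.
11. P. Dupuis, Y. Liu, N. Plattner, and J. D. Doll, Multiscale Model. Simul. **10**, 986 (2012).
12. A. M. Ferrenberg and R. H. Swendsen, Phys. Rev. Lett. **63**, 1195 (1989); M. R. Shirts and J. D. Chodera, J. Chem. Phys. **129**, 124105 (2008).
13. A. Kong, P. McCullagh, X.-L. Meng, D. Nicolae, and Z. Tan, J. R. Stat. Soc. B **65**, 585 (2003).
14. H. Wu, A. S. J. S. Mey, E. Rosta, and F. Noé, arXiv:1411.2875.
15. P. E. Greenwood and W. Wefelmeyer, Bernoulli **5**, 109 (1999); M. Kessler, A. Schick, and W. Wefelmeyer, Bernoulli **7**, 243 (2001).
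16. X.-L. Meng and W. H. Wong, Stat. Sinica **6**, 831 (1996).
17. I. Pinelis, Ann. Probab. **22**, 1679 (1994).
18. L. Landweber, Amer. J. Math. **73**, 615 (1951).
19. P. Hall and C. C. Heyde, *Martingale Limit Theory and Its Application* (Academic Press, 1980), Corollary 3.1.
20. A. W. van der Vaart, *Asymptotic Statistics* (Cambridge University Press, 1998), Chapters 6–9.
21. Y. Chen, M. Welling, and A. Smola, "Super-samples from kernel herding," Proc. UAI (2010).
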